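\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{a}}
\newcommand{\hi}{\overline{a}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Monostability under chaotic forcing:\\ merged attractors and a sharp memory threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded chaotic forcing of a bistable system can be strong enough to cause tipping in both directions, and one then expects a single physical measure. Ashwin, Newman and R\"omer conjectured that, for a bistable map forced by angle tripling, this measure is indeed unique and has negative fibre Lyapunov exponent. We prove their conjecture, together with exponential synchronization in mean, exponential mixing, and linear response at almost every parameter. These follow from a necessary and sufficient condition for monostability of order-preserving maps of any dimension, under hyperbolic forcing that can remain at its extreme values and forgets its past quickly enough. For scalar responses no partial hyperbolicity is needed: the memory of the forcing is compared only with the multiplier of one equilibrium. For the bistable map this threshold is exact at every parameter where tipping occurs in both directions. At the threshold we construct forcing for which the mean response jumps, although there is no hysteresis.
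\end{abstract}

\tableofcontents

\section{Introduction}

A multistable system subjected to fluctuating input may tip from one attractor to another \cite{AWVC}. When the input is bounded, some transitions can be impossible, and the extreme inputs determine which ones \cite{KMR}. When it is also deterministic, the order in which inputs can occur matters too. This leads to the chaotic tipping window of Ashwin, Newman and R\"omer \cite{ANR}, studied further in \cite{RA}.

The main example in \cite{ANR} is a bistable map forced by angle tripling. Its physical measures are determined there in all regions of parameter space except the region $\rD$ where tipping occurs in both directions. The authors conjecture that in $\rD$ there is a unique invariant measure over Lebesgue measure, with negative fibre Lyapunov exponent. They also suggest that other effects may appear when the chaos is weak compared with the attraction of the response. We prove the conjecture, and we find exactly how slowly the forcing may forget its past before the conclusion fails.

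For monotone maps chosen independently or by a finite Markov chain, uniqueness and synchronization follow from the splitting condition of Dubins and Freedman \cite{DF,BL,DM}; see also \cite{KV1}. In these results each map depends on a single random symbol, whereas a chaotic input depends on infinitely many. The closest results for chaotic input are those of Keller and Otani \cite{KO}, extended in \cite{FKG}. They treat scalar maps with negative Schwarzian derivative under uniform partial hyperbolicity. In their non-degenerate pinched case, Keller and Otani obtain uniqueness with a non-positive exponent. We need neither assumption in the scalar case, and we obtain a negative exponent and exponential rates from an explicit condition on the parameters.

Three ingredients of the proofs are adapted from earlier work. We bound the probability that a pullback image contains a given point, and then integrate over the point, as D\'iaz and Matias \cite{DM} do for Markov chains. To dispense with partial hyperbolicity we use a finite-time, nonlinear form of the non-uniform holonomies of \cite{Viana}; the resulting argument is in the spirit of the invariance principle \cite{Led,AV}, but does not use it. Finally, we count exceptional parameters by a monotonicity argument similar to that of \cite{KV2}.

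Sec.~\ref{sec:general} introduces the class of systems and states the general theorem. Sec.~\ref{sec:map} applies it to the map of \cite{ANR}, and Sec.~\ref{sec:long} shows that the condition on memory is sharp. Sec.~\ref{sec:discuss} discusses implications and limitations. All proofs are in Appendix~\ref{app}.

\section{Monotone responses and chaotic forcing with memory}
\label{sec:general}

We model the forcing by the shift $T$ on a topologically mixing two-sided subshift of finite type $\Omega$, with the Gibbs measure $m$ of a H\"older potential. Through a Markov partition, this includes mixing Axiom~A attractors with their physical measures \cite{Bowen}. Given a continuous $h\colon\Omega\to[-1,1]$ and parameters $\beta\in\R$, $\sigma>0$, consider
\begin{equation}\label{eq:system}
G(x,\omega)=\big(F(x)+(\beta+\sigma h(\omega))\one,\ T\omega\big),\qquad (x,\omega)\in\R^d\times\Omega,
\end{equation}
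where $\one=(1,\dots,1)$. The map $F\colon\R^d\to\R^d$ is bounded and $C^1$. We assume that each $\partial_jF_i$ is either identically zero or everywhere positive, and that
\[
s(x):=\min_i\sum_j\partial_jF_i(x)>0 .
\]
Thus $F$ describes a cooperative network; for $d=1$ the assumption is $s=F'>0$.

We write $x\le y$ (respectively $x\ll y$) if the weak (respectively strict) inequality holds in every coordinate, $[x,y]$ for the box between $x$ and $y$, and $\|x\|=\sum_i|x_i|$. The map $f_c=F+c\one$ has a least fixed point $\lo_c$ and a greatest fixed point $\hi_c$. The \emph{input} at time $n$ is $\beta+\sigma h(T^n\omega)$. Write $G^n(x,\omega)=(f^n_\omega(x),T^n\omega)$ and
\[
X_n(\omega)=\diam f_\omega^n(\R^d),\qquad
\lambda(\mu)=\lim_{n\to\infty}\frac1n\int\ln\|Df^n_\omega(x)\|\,d\mu .
\]
The second quantity is the largest fibre Lyapunov exponent of an invariant measure $\mu$.

\subsection{Pinching and monostability}

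We call \eqref{eq:system} \emph{monostable} if it has only one invariant probability measure with marginal $m$. Among the solutions forced by $\omega$ that are defined for all $n\in\Z$ there is a least and a greatest. Let $a^-(\omega)$ and $a^+(\omega)$ be their values at time $0$. Monostability is equivalent to $a^-=a^+$ almost everywhere. So it requires the system to be \emph{pinched}, meaning that $\inf_\omega\|a^+(\omega)-a^-(\omega)\|=0$.

Pinching is easy to decide if, as in \cite{ANR}, the forcing can remain at either extreme:
\begin{equation}\tag{E}\label{E}
\text{there are $p,q\in\Omega$ with $h(T^np)=1$ and $h(T^nq)=-1$ for all $n\in\Z$.}
\end{equation}
The relevant condition then involves only the two extreme autonomous maps:
\begin{equation}\tag{M}\label{M}
\hi_{\beta-\sigma}\le\lo_{\beta+\sigma}.
\end{equation}

\begin{prop}\label{prop:pinch}
\begin{itemize}
\item[(a)] Under \eqref{E}, the system is pinched if and only if \eqref{M} holds.
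\item[(b)] Fix any $h$ and $\sigma$. Among the $\beta$ for which the system is pinched, it is monostable for all but countably many. As $\beta$ crosses one of the exceptions, the mean of $\sum_ix_i$, under any choice of invariant measures with marginal $m$, has a jump.
\end{itemize}
\end{prop}
\noindent(See Sec.~\ref{app:pinch}.)

\subsection{Short memory and synchronization}

Whether exceptions occur depends on how the input depends on the past. We say that $h$ has \emph{memory} $\gamma\in(0,1)$ if there is $H\ge0$ such that, for all $n\ge0$,
\[
|h(\omega)-h(\omega')|\le H\gamma^n\quad\text{whenever }\omega_i=\omega'_i\text{ for all }i\ge-n .
\]
For a Lipschitz observable of a hyperbolic attractor, $\gamma$ is a bound on the contraction along stable manifolds. An observable of an expanding map depends only on the \emph{future} $(\omega_i)_{i\ge0}$, so it has memory $\gamma$ for every $\gamma$. We compare $\gamma$ with
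\[
\kappa=\begin{cases}
\max\{F'(\hi_{\beta-\sigma}),\,F'(\lo_{\beta+\sigma})\},& d=1,\\[2pt]
\min\{s(x):\lo_{\beta-\sigma}\le x\le\hi_{\beta+\sigma}\},& d\ge2 .
\end{cases}
\]

\begin{thm}\label{thm:main}
Suppose that $h$ satisfies \eqref{E} and has memory $\gamma<\kappa$. Then \eqref{eq:system} is monostable if and only if \eqref{M} holds. In that case there are a neighbourhood $V$ of $(\beta,\sigma)$ and constants $C>0$, $\rho\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] $\int\sup_V X_n\,dm\le C\rho^n$ for all $n\ge1$.
\item[(ii)] At each parameter in $V$ there is a unique invariant probability measure $\mu$ with marginal $m$, and $\lambda(\mu)\le\ln\rho<0$. For almost every $\omega$ and all $x$, the empirical measures of $(x,\omega)$ converge weakly to $\mu$.
\item[(iii)] If $h$ is H\"older, then $\mu$ has exponential decay of correlations for H\"older observables.
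\item[(iv)] If $\phi$ and $\nabla_x\phi$ are continuous, then $\int\phi\,d\mu$ is H\"older on $V$. For each $\sigma$ it is absolutely continuous in $\beta$, and for almost every $\beta$
\begin{equation}\label{eq:ruelle}
\frac{\partial}{\partial\beta}\int\phi\,d\mu=\sum_{n=0}^\infty\int\nabla_x\phi(G^n(x,\omega))\cdot Df^n_\omega(x)\one\;d\mu ,
\end{equation}
where the terms decay exponentially.
\end{itemize}
\end{thm}
\noindent(See Secs.~\ref{app:cross}--\ref{app:conseq}.)

\medskip
Equation \eqref{eq:ruelle} is Ruelle's response formula \cite{Ruelle}. There is no bound on the expansion of $F$ in the hypotheses. For $d=1$, $F$ may also contract much faster than $\gamma$ away from one equilibrium. For a scalar response to an expanding map we can also drop \eqref{E}.

\begin{prop}\label{prop:anyh}
Let $d=1$ and let $h$ depend only on the future. If no bounded function $u$ of the future satisfies $u\circ T=F(u)+\beta+\sigma h$ everywhere, then conclusions (i)--(iv) hold.
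\end{prop}
\noindent(See Sec.~\ref{app:expanding}.)

\section{Dynamics of the forced bistable map after the attractors merge}
\label{sec:map}

For $\alpha>1$, the map studied in \cite{ANR} is
\begin{equation}\label{eq:map}
x_{n+1}=\alpha\arctan x_n+\beta+\sigma\cos\theta_n,\qquad \theta_{n+1}=3\theta_n\pmod{2\pi}.
\end{equation}
Put $x^*=\sqrt{\alpha-1}$ and $\beta^*=\alpha\arctan x^*-x^*$. For $|c|>\beta^*$ the map $f_c=\alpha\arctan+c$ has a single fixed point, which is linearly stable. For $|c|\le\beta^*$ we have $\lo_c\le-x^*$ and $\hi_c\ge x^*$. In the half-plane $\sigma\ge0$, define
\[
\rA=\{|\beta|+\sigma\le\beta^*\},\qquad \rD=\{\sigma-|\beta|>\beta^*\}.
\]
Condition \eqref{M} holds exactly outside $\rA$.

Following \cite{ANR}, let $\tilde\rD$ be the set of parameters with a unique invariant measure over Lebesgue measure, and $\tilde\rD_{\lambda<0}$ the subset where its fibre exponent is negative. It is shown there that $\tilde\rD$ misses $\rA$ and that $\tilde\rD_{\lambda<0}$ contains the complement of $\rA\cup\rD$. The first assertion below is their conjecture.

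\begin{thm}\label{thm:map}
For every $\alpha>1$,
\[
\tilde\rD=\tilde\rD_{\lambda<0}=(\R\times[0,\infty))\setminus\rA .
\]
Moreover, the following hold for $(\beta,\sigma)\notin\rA$ with $\sigma>0$.
\begin{itemize}
\item Conclusions (i)--(iv) of Theorem~\ref{thm:main} hold for \eqref{eq:map}, with $m$ the normalised Lebesgue measure or any equilibrium state of a H\"older potential.
\item The set of $\theta$ for which $X_n(\theta)$ does not tend to $0$ exponentially has Hausdorff dimension less than $1$.
\end{itemize}
\end{thm}
\noindent(See Sec.~\ref{app:expanding}.)

\medskip
This determines the physical measures of \eqref{eq:map} in the one remaining region. The support of the physical measure changes discontinuously on entering $\rD$ \cite{ANR}. By (iv), averages of smooth observables are nevertheless H\"older continuous across the boundary of $\rD$, away from its vertex $(0,\beta^*)$.

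\section{Long memory and tipping without hysteresis}
\label{sec:long}

We now keep the response $F=\alpha\arctan$ and vary the forcing. For $(\beta,\sigma)\in\rD$ both extreme maps have a single fixed point, and
\[
\kappa=\frac{\alpha}{1+A^2}\in(0,1),\qquad\text{where }A=\alpha\arctan A+\sigma-|\beta| .
\]
By Theorem~\ref{thm:main}, every forcing with \eqref{E} and memory $\gamma<\kappa$ gives monostability. The strict inequality cannot be relaxed at any point of $\rD$.

\begin{thm}\label{thm:sharp}
Let $F=\alpha\arctan$ with $\alpha>1$, and let $(\beta,\sigma)\in\rD$. On the full shift on three symbols with the uniform Bernoulli measure, there is a H\"older function $h$ that satisfies \eqref{E} and has memory $\kappa$, for which \eqref{eq:system} is not monostable.
\end{thm}
\noindent(See Sec.~\ref{app:sharp}.)

\medskip
The example has a continuous invariant graph that attracts over both extreme orbits and repels on average, a mechanism reminiscent of Kan's intermingled basins \cite{Kan}. The base system is the symbolic model of the natural extension of angle tripling, so only the observable differs from \eqref{eq:map}.

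Now vary $\beta$ with $h$ and $\sigma$ fixed. Since $\sigma>\beta^*$, condition \eqref{M} holds for all $\beta$. By Proposition~\ref{prop:pinch}, the system is monostable for all but countably many $\beta$, so there is no interval of hysteresis. Yet its mean state jumps at the parameter in Theorem~\ref{thm:sharp}. Theorem~\ref{thm:main}(iv) excludes such a jump for any shorter memory.

\section{Discussion}
\label{sec:discuss}

Tipping in both directions does not by itself make a chaotically forced system monostable. During a long stay at an extreme input, the response forgets its earlier state at a rate given by the multiplier of an equilibrium. If the forcing forgets faster, two different histories can leave the response in strictly ordered states, and this forces synchronization. If it does not, later inputs can cancel the difference exactly.

Several questions remain. We do not know whether, for $d\ge2$, the minimum in $\kappa$ can be replaced by a quantity attached to the extreme equilibria. We do not know whether \eqref{eq:ruelle} holds at every parameter in $\rD$. Condition \eqref{E} is special. Without it we have only Propositions~\ref{prop:pinch}(b) and~\ref{prop:anyh}, which give no formula for the monostable region. We have not treated forcing by flows, as in \cite{RA}.

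\begin{thebibliography}{99}\small
\bibitem{ANR} P.~Ashwin, J.~Newman and R.~R\"omer. Contrasting chaotic and stochastic forcing: tipping windows and attractor crises. \emph{SIAM J. Appl. Dyn. Syst.}, 2025. arXiv:2405.11680.
\bibitem{AWVC} P.~Ashwin, S.~Wieczorek, R.~Vitolo and P.~Cox. Tipping points in open systems: bifurcation, noise-induced and rate-dependent examples in the climate system. \emph{Phil. Trans. R. Soc. A} 370, 2012.
\bibitem{AV} A.~Avila and M.~Viana. Extremal Lyapunov exponents: an invariance principle and applications. \emph{Invent. Math.} 181, 2010.
\bibitem{BL} R.~N.~Bhattacharya and O.~Lee. Asymptotics of a class of Markov processes which are not in general irreducible. \emph{Ann. Probab.} 16, 1988.
\bibitem{Bowen} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.
\bibitem{DM} L.~J.~D\'iaz and E.~Matias. Stability of the Markov operator and synchronization of Markovian random products. arXiv:1707.06411.
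\bibitem{DF} L.~E.~Dubins and D.~A.~Freedman. Invariant probabilities for certain Markov processes. \emph{Ann. Math. Statist.} 37, 1966.
\bibitem{FKG} S.~Fadaei, G.~Keller and F.~H.~Ghane. Invariant graphs for chaotically driven maps. arXiv:1804.08370.
\bibitem{Kan} I.~Kan. Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin. \emph{Bull. Amer. Math. Soc.} 31, 1994.
\bibitem{KO} G.~Keller and A.~Otani. Chaotically driven sigmoidal maps. arXiv:1610.10010.
\bibitem{KV1} V.~Kleptsyn and D.~Volk. Physical measures for nonlinear random walks on interval. arXiv:1110.2117.
\bibitem{KV2} V.~Kleptsyn and D.~Volk. Nonwandering sets of interval skew products. arXiv:1302.6929.
\bibitem{KMR} C.~Kuehn, G.~Malavolta and M.~Rasmussen. Early-warning signals for bifurcations in random dynamical systems with bounded noise. arXiv:1803.00382.
\bibitem{Led} F.~Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
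\bibitem{RA} R.~R\"omer and P.~Ashwin. The effect of timescale separation on the tipping window for chaotically forced systems. arXiv:2504.12530.
\bibitem{Ruelle} D.~Ruelle. Differentiation of SRB states. \emph{Comm. Math. Phys.} 187, 1997.
\bibitem{Viana} M.~Viana. Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents. \emph{Ann. of Math.} 167, 2008.
\bibitem{Young} L.-S.~Young. Some large deviation results for dynamical systems. \emph{Trans. Amer. Math. Soc.} 318, 1990.
\end{thebibliography}

\appendix
\section{Proofs of the results}
\label{app}

\subsection{Preliminaries}
\label{app:prelim}

\paragraph{The forcing.}
We take $\Omega$ to be given by a transition matrix, and fix $\ell$ such that any two symbols can be joined by $\ell$ intermediate symbols. A \emph{$k$-leaf} is a non-empty subset of $\Omega$ obtained by prescribing the coordinates on $[-k,\infty)$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by these coordinates. The $k$-leaves are the images of the $0$-leaves under $T^k$. We use the following standard properties of $m$ \cite{Bowen,Young}.
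\begin{itemize}
\item It is ergodic, has full support, and has exponential decay of correlations for H\"older functions.
\item There is $\eta\in(0,1)$ such that $m[jw]\ge\eta\,m[w]$ whenever the symbol $j$ followed by the word $w$ is admissible. Hence, in almost every $k$-leaf, each $(k+L)$-leaf has conditional probability at least $\eta^L$.
\item For continuous $\psi$ and $\delta>0$, the probability that $\frac1n\sum_{j<n}\psi\circ T^j>\int\psi\,dm+\delta$ decays exponentially in $n$.
\end{itemize}

\paragraph{Equilibria and a trapping box.}
For large $M$ we have $f_c^n(M\one)\downarrow\hi_c$ and $f_c^n(-M\one)\uparrow\lo_c$. So both are non-decreasing in $c$, and by semicontinuity $\hi_c$ is right-continuous and $\lo_c$ is left-continuous. If $x\le y$ are fixed by $f_c$ and $f_{c'}$ respectively, then $F(x)\le F(y)$ gives
\begin{equation}\label{eq:fixgap}
y-x\ge(c'-c)\one .
\end{equation}
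For $\varepsilon>0$ put
\[
Q_0=[\lo_{\beta-\sigma},\hi_{\beta+\sigma}],\qquad Q=[b^-,b^+]=[\lo_{\beta-\sigma-\varepsilon},\hi_{\beta+\sigma+\varepsilon}],\qquad s_0=\min_Qs>0 .
\]
The box $Q$ contains the $\varepsilon$-neighbourhood of $Q_0$ by \eqref{eq:fixgap}, and shrinks to $Q_0$ as $\varepsilon\downarrow0$. Fix $\varepsilon$, taking it so small that $s_0>\gamma$ if $\min_{Q_0}s>\gamma$. Compare solutions with those for the constant inputs $\beta\pm(\sigma+\varepsilon/2)$. This shows that, for all parameters near $(\beta,\sigma)$, the box $Q$ is mapped into itself and contains $f^{n_0}_\omega(\R^d)$, with $n_0$ independent of $\omega$ and of the parameters.

The functions
\[
x_n^\pm(\omega)=f^n_{T^{-n}\omega}(b^\pm)
\]
are continuous, with $x_n^+\downarrow a^+$ and $x_n^-\uparrow a^-$. So $a^+$ is upper and $a^-$ is lower semicontinuous, and both take values in $Q_0$. Their graphs are invariant, and each carries an invariant measure with marginal $m$. Every invariant probability measure is carried by $\{a^-\le x\le a^+\}$. Thus monostability is equivalent to $a^-=a^+$ almost everywhere.

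\paragraph{Propagation of a gap.}
Suppose that $x,y$ lie in a box on which $s\ge s_1$. Integrating $DF$ along the segment from $x$ to $y$ gives, for $t\ge0$,
\begin{equation}\label{eq:mv}
y-x\ge t\one\quad\Longrightarrow\quad F(y)-F(x)\ge s_1t\one .
\end{equation}
Two sequences in the same $0$-leaf give inputs that differ by at most $\sigma H\gamma^j$ at time $j\ge0$. If solutions $x_j,y_j$ forced by them lie in such a box at time $j$, then for $\Gamma\ge0$
\begin{equation}\label{eq:gap}
y_j-x_j\ge\Gamma\gamma^j\one\quad\Longrightarrow\quad y_{j+1}-x_{j+1}\ge\frac{s_1\Gamma-\sigma H}{\gamma}\,\gamma^{j+1}\one .
\end{equation}
The new constant is at least $\Gamma$ when $s_1>\gamma$ and $\Gamma\ge\sigma H/(s_1-\gamma)$.

\paragraph{Widths and derivatives.}
By the assumption on $\partial_jF_i$, there is a bounded non-decreasing $\varpi\ge0$ with $\varpi(0+)=0$ such that $DF(x)\le e^{\varpi(\|x-y\|)}DF(y)$ entrywise for $x,y\in Q$. Put
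\[
W_n(\omega)=\|f_\omega^n(b^+)-f_\omega^n(b^-)\|,\qquad \Lambda_n(\omega)=\max_{x\in Q}\|Df^n_\omega(x)\| .
\]
Let $M_k$ be the average of $DF$ over the segment from $f_\omega^k(b^-)$ to $f^k_\omega(b^+)$. Then
\[
f_\omega^n(b^+)-f_\omega^n(b^-)=M_{n-1}\cdots M_0(b^+-b^-),
\]
and $DF(f_\omega^k(x))\le e^{\varpi(W_k)}M_k$ for $x\in Q$. These matrices are non-negative and $b^+-b^-\ge2\varepsilon\one$, so
\begin{equation}\label{eq:dist}
\ln\Lambda_n\le-\ln(2\varepsilon)+\ln W_n+\sum_{k<n}\varpi(W_k).
\end{equation}
The main task will be to prove that
\begin{equation}\tag{$*$}\label{star}
\int\ln\Lambda_N\,dm<0\quad\text{for some }N\ge1 .
\end{equation}

\subsection{Pinching and exceptional parameters}
\label{app:pinch}

\begin{proof}[Proof of Proposition~\ref{prop:pinch}]
(a) Comparison with constant inputs gives $a^+\ge\hi_{\beta-\sigma}$ and $a^-\le\lo_{\beta+\sigma}$ everywhere. If \eqref{M} fails, one coordinate of $a^+-a^-$ is therefore bounded away from $0$.

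Suppose that \eqref{M} holds and put $z=\lo_{\beta+\sigma}$. By \eqref{eq:fixgap}, $\hi_{\beta-\sigma}\le z-2\sigma\one$. Choose $\omega^*$ that agrees with $q$ on a left half-line and with $p$ on $[0,\infty)$. Its inputs tend to $\beta\pm\sigma$ as $j\to\pm\infty$. By right-continuity of $\hi_c$,
\begin{equation}\label{eq:hetero}
a^+(T^{j_0}\omega^*)\le z-\sigma\one\quad\text{for some }j_0<0 .
\end{equation}
No input exceeds $\beta+\sigma$, so $a^+(T^j\omega^*)\le z$ for all $j\ge j_0$. By left-continuity of $\lo_c$, we have $\liminf_{j\to\infty}a^-(T^j\omega^*)\ge z$. Hence $a^\pm(T^j\omega^*)\to z$, and the system is pinched.

(b) Let the system be pinched at $\beta$, and let $\beta_2>\beta$. We have $a^-_{\beta_2}\ge a^-_\beta$, and one more iterate gives $a^-_{\beta_2}\ge a^-_\beta+(\beta_2-\beta)\one$. So the set $\{a^+_\beta\ll a^-_{\beta_2}\}$ is non-empty. It is open by semicontinuity, and so has positive measure. The larger set $\{a^+_\beta\le a^-_{\beta_2}\}$ is mapped into itself by $T$, and so has full measure. Arguing in the same way for $\beta_1<\beta$, we get
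\[
a^+_{\beta_1}\le a^-_\beta\le a^+_\beta\le a^-_{\beta_2}\quad\text{almost everywhere.}
\]
Put $I^\pm(\beta)=\int\sum_i(a^\pm_\beta)_i\,dm$. The open intervals $(I^-(\beta),I^+(\beta))$ for distinct pinched $\beta$ are disjoint, so only countably many are non-empty. These correspond exactly to the exceptions. At an exception, the mean of $\sum_ix_i$ is at most $I^-(\beta)$ for all smaller parameters and at least $I^+(\beta)$ for all larger ones.
\end{proof}

Part (a) gives the necessity of \eqref{M} in Theorem~\ref{thm:main}. In Secs.~\ref{app:cross}--\ref{app:scalar} we assume \eqref{E}, \eqref{M} and $\gamma<\kappa$, and prove \eqref{star}.

\subsection{Construction of two ordered histories}
\label{app:cross}

\begin{lemma}\label{lem:cross}
For every $\Gamma>0$ there are integers $1\le K\le L$ such that every $0$-leaf contains two $L$-leaves $Y,Y'$, lying in a common $K$-leaf, with
\[
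x_L^-(\zeta')-x_L^+(\zeta)\ge\Gamma\gamma^K\one\qquad\text{for all }\zeta\in Y,\ \zeta'\in Y' .
\]
\end{lemma}

\begin{proof}
Put $z=\lo_{\beta+\sigma}$. Replacing $(x,h,\beta)$ by $(-x,-h,-\beta)$ and $F$ by $-F(-\,\cdot)$ if necessary, we may assume that $s(z)>\gamma$. Choose $s_1>\gamma$ and $\delta>0$ such that $s\ge s_1$ on the box $U=[z-\delta\one,z]$. By left-continuity of $\lo_c$, sufficiently many inputs sufficiently close to $\beta+\sigma$ carry $b^-$ above $z-\delta\one$. Since $h$ is uniformly continuous, there is therefore $R$ such that, for all $j$,
\begin{equation}\label{eq:near}
\zeta=p\text{ on }[j-R,j+R]\quad\Longrightarrow\quad x_R^-(T^j\zeta)\ge z-\delta\one .
\end{equation}
Choose $\Gamma'\ge\sigma H/(s_1-\gamma)$ so large that its first $R+\ell+1$ iterates under $t\mapsto(s_0t-\sigma H)/\gamma$ are all at least $\Gamma$.

Take $\omega^*$ from Sec.~\ref{app:pinch}. By \eqref{eq:near}, $a^+(T^j\omega^*)\in U$ for $j\ge R$. For $c\le\beta+\sigma$ we have $z-f_c(x)\ge F(z)-F(x)$. So \eqref{eq:hetero} and \eqref{eq:mv} give $c_0>0$ with
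\[
z-a^+(T^j\omega^*)\ge c_0s_1^j\one\qquad(j\ge R).
\]
Also $a^-(T^jp)=z$ for all $j$. As $s_1>\gamma$, we can fix $J\ge R$, and then $n$, such that
\[
x_n^-(T^Jp)-x_n^+(T^J\omega^*)\gg\Gamma'\gamma^J\one .
\]
By continuity there is $R'\ge\max(n,R)$ such that this persists when $\omega^*$ and $p$ are altered outside $[-R',J+R']$.

Put $K=J+R'+\ell+1$ and $L=K+R'$. Given a $0$-leaf, place its defining symbols on $[K,\infty)$, and join $p_{J+R'}$ to them by a fixed choice of $\ell$ symbols. Let $\zeta,\zeta'$ be any sequences that have these symbols and agree with $\omega^*,p$ respectively on $[-R',J+R']$. They agree with each other on $[0,\infty)$. Let $x_j,y_j$ be the solutions forced by $\zeta,\zeta'$ with $x_{-R'}=b^+$ and $y_{-R'}=b^-$. Then $y_J-x_J\ge\Gamma'\gamma^J\one$.

For $J\le j\le J+R'-R$ we have $x_j\ge z-\delta\one$ by \eqref{eq:near}, and $y_j\le z$ at all times. So in this range both solutions lie in $U$ as long as $x_j\le y_j$. By \eqref{eq:gap}, the inequality $y_j-x_j\ge\Gamma'\gamma^j\one$ holds up to $j=J+R'-R$. For the remaining $R+\ell+1$ steps we use \eqref{eq:gap} on $Q$, and obtain $y_K-x_K\ge\Gamma\gamma^K\one$. The sequences $T^K\zeta$ and $T^K\zeta'$ form the required leaves $Y$ and $Y'$.
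\end{proof}

\subsection{Measure of sets with many missing histories}

Fix $L\ge1$ and a compact set $B\subset\Omega$. Call a $k$-leaf \emph{pruned for $B$} if it contains a $(k+L)$-leaf that misses $B$.

\begin{lemma}\label{lem:prune}
If every point of $B$ lies in a pruned $k$-leaf for at least $r$ values of $k\ge0$, then $m(B)\le(1-\eta^L)^{r/L}$.
\end{lemma}

\begin{proof}
The union of the $k$-leaves that meet $B$ is compact, so the sets below are measurable. Let $\tau_1(\omega)$ be the least $k\ge0$ for which the $k$-leaf of $\omega$ is pruned, and $\tau_{i+1}(\omega)$ the least such $k\ge\tau_i+L$. These are stopping times for $(\mathcal F_k)$. Let $E_0=\Omega$, and let $E_i$ be the event that $\tau_i<\infty$ and the $(\tau_i+L)$-leaf of $\omega$ meets $B$. Then $E_i\subset E_{i-1}$ and $E_{i-1}\cap\{\tau_i=k\}\in\mathcal F_k$. Conditioning on $\mathcal F_k$ and summing over $k$ gives $m(E_i)\le(1-\eta^L)m(E_{i-1})$. The blocks $[\tau_i,\tau_i+L)$ cover all pruned values of $k$, so $B\subset E_{\lceil r/L\rceil}$.
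\end{proof}

\subsection{Contraction when $s_0>\gamma$}
\label{app:dom}

This case covers $d\ge2$ and also the map \eqref{eq:map}. Apply Lemma~\ref{lem:cross} with $\Gamma>\sigma H/(s_0-\gamma)$. By \eqref{eq:gap} the gap stays positive for ever. So every $0$-leaf contains $L$-leaves $Y,Y'$ with
\begin{equation}\label{eq:split}
x^+_{L+k}(T^k\zeta)\ll x^-_{L+k}(T^k\zeta')\qquad(k\ge0,\ \zeta\in Y,\ \zeta'\in Y').
\end{equation}
We show that \eqref{eq:split} alone implies \eqref{star}. Fix a coordinate $i$ and a level $t$, and consider the decreasing compact sets
\[
B_n(t)=\{\omega: x_n^-(\omega)_i\le t\le x_n^+(\omega)_i\}.
\]
By \eqref{eq:split}, $T^kY$ and $T^kY'$ cannot both meet $B_{k+L}(t)$. Hence every $k$-leaf with $k\le n-L$ is pruned for $B_n(t)$, and Lemma~\ref{lem:prune} gives $m(B_n(t))\le(1-\eta^L)^{n/L-1}$. Integrating over $t\in[b_i^-,b_i^+]$ and summing over $i$,
\[
\int W_n\,dm=\int\|x_n^+-x_n^-\|\,dm\le\|b^+-b^-\|\,(1-\eta^L)^{n/L-1}.
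\]
In particular $\int\varpi(W_k)\,dm\to0$. Now \eqref{eq:dist} and Jensen's inequality give
\[
\limsup_{n\to\infty}\frac1n\int\ln\Lambda_n\,dm\le\frac1L\ln(1-\eta^L)<0 .
\]

\subsection{Contraction for scalar responses}
\label{app:scalar}

Let $d=1$, with no assumption on $s_0$. The gap in Lemma~\ref{lem:cross} may now close later on. We show that it cannot close along trajectories that contract slowly, and that a non-negative exponent would produce too many such trajectories.

Suppose that \eqref{star} fails. Let $\xi_n(\omega)$ be the least point of $Q$ at which $(f_\omega^n)'$ is maximal. Any weak limit point $\nu$ of $\frac1n\sum_{j<n}G^j_*(\xi_n,\mathrm{id})_*m$ is invariant, has marginal $m$, and satisfies $\int\ln F'\,d\nu\ge0$. Since $m$ is ergodic, we may replace $\nu$ by an ergodic component with the same properties. As $G$ is injective, $\nu$-almost every $(y_0,\omega)$ lies on a unique solution $(y_j)_{j\in\Z}$, which stays in $Q_0$.

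Fix $\vartheta<1$ with $\vartheta^3>\gamma$, and $\delta_0\in(0,\varepsilon)$ with $e^{-\varpi(\delta_0)}\ge\vartheta$. Call a finite or infinite sequence $y_0,y_1,\dots$ in $Q$ \emph{$(D,\vartheta)$-regular} if
\[
\prod_{l=j}^{i-1}F'(y_l)\ge\vartheta^i/D\qquad\text{for all indices }0\le j<i\text{ of the sequence}.
\]
By Birkhoff's theorem, $\sum_{l<i}\ln F'(y_l)=i\lambda(\nu)+o(i)$ almost surely, with $\lambda(\nu)\ge0$. So almost every forward solution is $(D,\vartheta)$-regular for some $D$. Fix $D$ such that the set $\mathcal R$ of points with $(D,\vartheta)$-regular forward solution has $\nu(\mathcal R)>1/2$.

\begin{lemma}\label{lem:hol}
There is $\Gamma>0$ such that the following holds for all $k,K\ge1$. Let $\omega,\zeta,\zeta'$ lie in one $0$-leaf, with $\zeta,\zeta'$ in one $K$-leaf. Let $y_j,w_j,w_j'$, for $0\le j\le k$, be solutions in $Q$ forced by $\omega,\zeta,\zeta'$ respectively, with $y_k=w_k=w'_k$. If $(y_j)$ is $(D,\vartheta^2)$-regular, then $|w_0-w_0'|<\Gamma\gamma^K$.
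\end{lemma}

\begin{proof}
By the mean value theorem, $y_{l+1}-w_{l+1}=F'(t_l)(y_l-w_l)+e_l$, with $t_l$ between $y_l$ and $w_l$ and $|e_l|\le\sigma H\gamma^l$. Solving backwards from $y_k=w_k$ gives
\begin{equation}\label{eq:back}
|y_j-w_j|\le\sigma H\sum_{i=j}^{k-1}\gamma^i\prod_{l=j}^iF'(t_l)^{-1}.
\end{equation}
Suppose that $|y_l-w_l|\le\delta_0$ for $j\le l\le k$. Then $F'(t_l)\ge\vartheta F'(y_l)$ in \eqref{eq:back}, so $\prod_{l=j}^iF'(t_l)\ge\vartheta^{3(i+1)}/D$. Thus $|y_j-w_j|\le C_1(\gamma/\vartheta^3)^j$ with $C_1=\sigma HD/(\vartheta^3-\gamma)$, and
\[
|y_{j-1}-w_{j-1}|\le s_0^{-1}\big(C_1(\gamma/\vartheta^3)^j+\sigma H\gamma^{j-1}\big).
\]
The right side is at most $\delta_0$ for $j>j_1$, where $j_1$ does not depend on $k$, $K$ or the solutions. Downward induction from $j=k$ gives $|y_l-w_l|\le\delta_0$ for $j_1\le l\le k$. The same holds for $w'$.

Now use \eqref{eq:back} for the pair $w,w'$, whose inputs differ by at most $\sigma H\gamma^{K+i}$ at time $i$. Their intermediate points $t_l'$ are within $\delta_0$ of $y_l$ for $l\ge j_1$. So
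\[
\prod_{l=0}^iF'(t_l')\ge e^{-j_1\sup\varpi}\,\vartheta^{3(i+1)}/D ,
\]
and $|w_0-w_0'|\le C_1e^{j_1\sup\varpi}\gamma^K$.
\end{proof}

Take $K,L$ from Lemma~\ref{lem:cross} for this $\Gamma$. For $t\in Q$, let $A_n(t)$ be the set of $\omega$ that force a solution $w_{-n},\dots,w_0=t$ in $Q$ such that the segment $w_{-k},\dots,w_0$, reindexed from $0$, is $(D,\vartheta^2)$-regular for at least $n/2$ values of $k\in[1,n]$. The set $\{(t,\omega):\omega\in A_n(t)\}$ is compact. We derive incompatible bounds for its measure.

\paragraph{Upper bound.}
Let $\omega\in A_n(t)$, and let $k\le n-L$ be one of its regular values. Take $Y,Y'$ in the $0$-leaf of $T^{-k}\omega$. Suppose that both $T^kY$ and $T^kY'$ meet $A_n(t)$. This gives two solutions that lie in $Q$ at time $-k-L$ and equal $t$ at time $0$. At time $-k$ they differ by at least $\Gamma\gamma^K$ by Lemma~\ref{lem:cross}, and by less than $\Gamma\gamma^K$ by Lemma~\ref{lem:hol}. So the $k$-leaf of $\omega$ is pruned for $A_n(t)$. Lemma~\ref{lem:prune}, with $r=n/2-L$, gives $C,c>0$ such that
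\begin{equation}\label{eq:upper}
m(A_n(t))\le Ce^{-cn}\qquad\text{for all }n\text{ and }t .
\end{equation}

\paragraph{Lower bound.}
Choose $\delta\in(0,\delta_0]$ with $\varpi(\delta)<c/2$. For $\nu$-typical $(y_0,\omega)$ put
\[
P_k=\prod_{j=1}^ke^{-\varpi(\delta)}F'(y_{-j}),\qquad\Delta_n=\delta\min_{0\le k\le n}P_k .
\]
Apply Birkhoff's theorem to $G^{-1}$, using $\lambda(\nu)\ge0$ and $\nu(\mathcal R)>1/2$. For large $n$, on a set of $\nu$-measure at least $1/2$, we have $\Delta_n\ge e^{-cn/2}$, and $G^{-k}(y_0,\omega)\in\mathcal R$ for at least $n/2$ values of $k\in[1,n]$.

For such a point let $I_k$ be the interval with centre $y_{-k}$ and radius $\Delta_n/P_k\le\delta$. It lies in $Q$, and its image under the map at time $-k$ covers $I_{k-1}$. So every $t\in I_0$ is the end of a solution that stays within $\delta$ of $(y_j)$ on $[-n,0]$. Along that solution $F'$ is at least $\vartheta F'(y_j)$, so each $(D,\vartheta)$-regular segment of $(y_j)$ gives a $(D,\vartheta^2)$-regular segment. Hence $\omega\in A_n(t)$ for all $t\in I_0$. Since $\nu$ has marginal $m$, Fubini's theorem gives
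\[
\int_Qm(A_n(t))\,dt\ge e^{-cn/2}
\]
for large $n$. This contradicts \eqref{eq:upper}, and proves \eqref{star}.

\subsection{Synchronization, mixing and response}
\label{app:conseq}

We finish the proof of Theorem~\ref{thm:main} by showing that \eqref{star} implies (i)--(iv). Let $V$ be a compact rectangle centred at $(\beta,\sigma)$, and put $\Lambda_n^V=\max_V\Lambda_n$, keeping $Q$ fixed. If $V$ is small, the continuous function $\psi=\frac1N\ln\Lambda_N^V$ has negative integral. The sequence $\Lambda_n^V$ is submultiplicative. Splitting $[0,n)$ into blocks of length $N$ and averaging over the $N$ possible offsets gives
\begin{equation}\label{eq:subadd}
\ln\Lambda_n^V\le C+\sum_{j<n}\psi\circ T^j .
\end{equation}
By the large deviation bound, there is $\rho<1$ with $\ln\rho\ge\int\psi\,dm$ and
\begin{equation}\label{eq:moment}
\int\min(1,\Lambda_n^V)\,dm\le C\rho^n .
\end{equation}

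\paragraph{(i) and (ii).}
On $V$ we have $X_{n_0+n}\le\diam Q\cdot\min(1,\Lambda_n^V\circ T^{n_0})$, which gives (i). Hence $a^-=a^+=:a$ almost everywhere, and $\mu=(a,\mathrm{id})_*m$ is the unique invariant measure over $m$. By \eqref{eq:subadd}, $\lambda(\mu)\le\int\psi\,dm$. By (i) and the Borel--Cantelli lemma, $X_n\to0$ exponentially almost surely. So for almost every $\omega$ all solutions are asymptotic to $a(T^n\omega)$, and Birkhoff's theorem gives the convergence of empirical measures.

\paragraph{(iii).}
For H\"older $\phi$, the function $\phi(x_k^+(\omega),\omega)$ is H\"older with a fixed exponent, and its norm grows at most exponentially in $k$. By (i), its $L^1(m)$-distance from $\phi(a(\omega),\omega)$ is exponentially small in $k$. Exponential mixing of $m$ then bounds the correlation of two H\"older observables at time $n$ by $C\rho_1^k+C_2^k\rho_2^n$, for some $\rho_1,\rho_2<1$ and all $k\ge1$. Take $k$ to be a sufficiently small multiple of $n$.

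\paragraph{(iv).}
By \eqref{eq:moment}, $\sum_k\Lambda_k^V(T^{-k}\omega)<\infty$ on an invariant set of full measure. There $x_n^+(\omega)\to a(\omega)$ uniformly on $V$. By dominated convergence,
\[
\partial_\beta x_n^+(\omega)=\sum_{k<n}Df^k_{T^{-k}\omega}\big(x^+_{n-k}(T^{-k}\omega)\big)\one
\]
converges uniformly to $\sum_kv_k$, where $v_k=Df^k_{T^{-k}\omega}(a(T^{-k}\omega))\one$. So $a(\omega)$ is $C^1$ in $\beta$, with derivative $\sum_kv_k$.

Fix $\sigma$ and let $S$ be the range of $\beta$ in $V$. All the $v_k$ are non-negative, so $\int_S\|v_k\|\,d\beta\le\int_S\|\partial_\beta a\|\,d\beta\le\diam Q$. Also $\|v_k\|\le d\,\Lambda_k^V(T^{-k}\omega)$. These two bounds and \eqref{eq:moment} give
\[
\int_S\int\|v_k\|\,dm\,d\beta\le C\rho^k .
\]
Fubini's theorem now yields absolute continuity and \eqref{eq:ruelle}. It also shows that $\sum_k\rho^{-k/2}\int\|v_k\|\,dm<\infty$ for almost every $\beta$, which is the exponential decay.

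Since $\|v_k\|\le d(\max_Q\|DF\|)^k$, the series $\sum_kv_k$ converges in $L^r(S\times\Omega)$ for some $r>1$, uniformly in $\sigma$. H\"older's inequality gives $\int\|a_{\beta+\delta,\sigma}-a_{\beta-\delta,\sigma}\|\,dm\le C\delta^{1-1/r}$. If $|\beta'-\beta|+|\sigma'-\sigma|\le\delta$, then both $a_{\beta,\sigma}$ and $a_{\beta',\sigma'}$ lie between these two graphs. After shrinking $V$, this proves H\"older continuity. \qed

\subsection{Forcing by expanding maps}
\label{app:expanding}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
That $\tilde\rD$ misses $\rA$ is shown in \cite{ANR}. For $\sigma=0$ and $|\beta|>\beta^*$, all solutions converge to one linearly stable fixed point. So let $(\beta,\sigma)\notin\rA$ with $\sigma>0$.

Take $\Omega=\{0,1,2\}^\Z$ and $\theta(\omega)=2\pi\sum_{i\ge0}\omega_i3^{-i-1}$. This semiconjugates $T$ to angle tripling. Lebesgue measure and the other equilibrium states are images of Gibbs measures. The function $h=\cos\theta$ is H\"older and depends only on the future. It satisfies \eqref{E}, because the constant sequences $0$ and $1$ give $\theta=0$ and $\theta=\pi$. One of $f_{\beta\pm\sigma}$ has a single fixed point, so \eqref{M} holds by monotonicity of $\lo_c$ and $\hi_c$.

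Theorem~\ref{thm:main} therefore applies, with $\gamma$ as small as we like, and its conclusions pass to the factor \eqref{eq:map}. In particular, for almost every $\theta$ and all $x$, the empirical measures converge to the image of $\mu$. Integrating this against any invariant measure with the same $\theta$-marginal shows that it equals the image of $\mu$. Its exponent is $\lambda(\mu)<0$.

For the dimension bound take $m$ to be Lebesgue measure. The function $\psi$ in \eqref{eq:subadd} is continuous in $\theta$. Write $\int\psi\,dm=-2c$, and let $S_n\psi$ denote its Birkhoff sums. Every exceptional $\theta$ has $S_n\psi(\theta)>-cn$ for infinitely many $n$. For large $n$, uniform continuity then gives $S_n\psi>-3cn/2$ on the whole triadic arc of length $2\pi3^{-n}$ containing $\theta$. By the large deviation bound there are at most $C3^ne^{-c'n}$ such arcs, for some $c'\in(0,\ln3)$. So the dimension is at most $1-c'/\ln3$.
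\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anyh}]
Suppose first that $a^-(\omega')\le a^+(\omega)$ whenever $\omega,\omega'$ lie in one $0$-leaf. Let $u_0(\omega)$ be the supremum of $a^-$ over the $0$-leaf of $\omega$. Then $a^-\le u_0\le a^+$ and $u_0(T\omega)\ge f^1_\omega(u_0(\omega))$. So the functions $u_n(\omega)=(f_\omega^n)^{-1}(u_0(T^n\omega))$ are well defined, lie between $a^-$ and $a^+$, depend only on the future, and increase with $n$. Their limit solves the equation in the proposition, contrary to assumption.

Hence $a^+(\omega)<a^-(\omega')$ for some $\omega,\omega'$ in one $0$-leaf. There are $n\le R$ such that $x_n^+(\zeta)<x_n^-(\zeta')$ for all $\zeta,\zeta'$ that agree with $\omega,\omega'$ on $[-R,R]$. Join these two words to any given $0$-leaf by the same $\ell$ symbols. From the centre of the words onwards the inputs coincide, so the strict order persists. This is \eqref{eq:split} with $L=2R+1+\ell$, and Secs.~\ref{app:dom} and~\ref{app:conseq} apply.
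\end{proof}

\subsection{Construction of the forcing with critical memory}
\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $f_\pm=f_{\beta\pm\sigma}$, and let $A_-<0<A_+$ be their unique fixed points. Then $\kappa=\max F'(A_\pm)<1$, and $f_-(x)\le x\le f_+(x)$ on $[A_-,A_+]$. We construct $u\colon\{0,1,2\}^\Z\to[A_-,A_+]$ with
\begin{equation}\label{eq:admissible}
f_-(u(\omega))\le u(T\omega)\le f_+(u(\omega)),
\end{equation}
and set $h=(u\circ T-F(u)-\beta)/\sigma$. Then $|h|\le1$ and the graph of $u$ is invariant.

Let $r_k=f_+^k(0)$ and $r_\infty=A_+$. The sequence $r_k$ increases geometrically fast to $A_+$. The ratio of successive terms of $A_+-r_k$ is $F'(A_+)(1+O(A_+-r_k))$, so $A_+-r_k\le C\kappa^k$. Let $n_1\ge1$ be least with $f_-^{n_1}(A_+)\le0$, and put
\[
e_0=0,\qquad e_j=f_-^{\,n_1-j}(A_+)\ \ (1\le j\le n_1),\qquad e_j=A_+\ \ (n_1\le j\le\infty).
\]
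Then $f_-(e_j)\le e_{j-1}\le e_j$ for $j\ge1$.

Fix a large integer $K$. If $\omega_0=0$, let $k$ and $j$ be the numbers of consecutive zeros immediately before and immediately after position $0$, and put
\[
u(\omega)=\min\{r_{\max(k-K,0)},\,e_j\}.
\]
If $\omega_0=1$, use the mirror construction: count consecutive ones, exchange the roles of $(f_+,A_+)$ and $(f_-,A_-)$, and reverse the order. If $\omega_0=2$, put $u(\omega)=0$.

The function $u$ vanishes at the first and last position of every run. So if $\omega_0\ne\omega_1$ or $\omega_0=2$, then $u(\omega)=u(T\omega)=0$ and \eqref{eq:admissible} holds. If $\omega_0=\omega_1=0$, then on passing to $T\omega$ each argument of the minimum changes from a value $x$ to a value in $[f_-(x),f_+(x)]$. Since $f_\pm$ are increasing, the same is true of the minimum. The case $\omega_0=\omega_1=1$ is symmetric. This proves \eqref{eq:admissible}.

At the constant sequences $0$ and $1$ we have $u=A_+$ and $u=A_-$, so $h=1$ and $h=-1$, and \eqref{E} holds. If $\omega$ and $\omega'$ agree on $[-n,n_1]$, then $|u(\omega)-u(\omega')|\le C_K\kappa^n$. So $h$ is H\"older and has memory $\kappa$.

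Finally, $m\{u\ne0\}\le3^{-K}$, $F'(0)=\alpha>1$, and $F'\ge\min F'(A_\pm)>0$ on $[A_-,A_+]$. So $\chi:=\int\ln F'(u)\,dm>0$ for large $K$. Invariance of the graph gives $\int\ln\Lambda_n\,dm\ge n\chi$. If the system were monostable, then $\int W_n\,dm\to0$, and \eqref{eq:dist} would give $\int\ln\Lambda_n\,dm\le o(n)$. Hence it is not monostable.
\end{proof}

\end{document}
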